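\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Sizes of $\omega_1$-Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, consistently, a first-countable $\omega_1$-Lindel\"of
Tychonoff space can have cardinality $2^{\gc}$, which settles a
problem going back to Arhangel'skii and Buzyakova. In particular,
the inequality $|X|\leq 2^{\F(X)\chi(X)}$ can fail. Under PFA, on the
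other hand, a Tychonoff space with no uncountable free sequences and
pseudocharacter at most $\gc$ has at most $\gc$ points.
\end{abstract}

\maketitle

\section*{Introduction}

Arhangel'skii's theorem \cite{A}, that a first-countable Lindel\"of
Hausdorff space has at most $\gc$ points, is the prototype of many
cardinal inequalities, and much work has gone into weakening its
covering hypothesis. Arhangel'skii and Buzyakova \cite{AB} showed that
for Tychonoff spaces it is enough that every set of uncountable regular
size have a complete accumulation point. When this is required only of
sets of size $\omega_1$, the space is called $\omega_1$-Lindel\"of.
A first-countable space of this kind has no uncountable free sequences.
In this paper we treat the two resulting problems, the first of which
goes back to \cite{AB} and \cite{B}.
\begin{itemize}
\item[(I)] Does every first-countable $\omega_1$-Lindel\"of Tychonoff
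space have cardinality at most $\gc$?
\item[(II)] Does every first-countable Tychonoff space with no
uncountable free sequences have cardinality at most $\gc$?
\end{itemize}
For (I), Buzyakova \cite{B} obtained the bound $2^{\gc}$, and the bound
$\gc$ for realcompact spaces. For (II), the bound $2^{\gc}$ follows
from a theorem of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}.
We show that $2^{\gc}$ can be attained, and that ZFC decides neither
question (granting, for (II), the consistency of PFA).

In Section 1 we force a system of integer-valued functions on the
branches of a tree. This part is combinatorial, and needs neither
large cardinals nor a $\Delta$-function.

In Section 2 we prove in ZFC that a counterexample to (II) must have a
continuous image of weight at most $\gc$ with more than $\gc$ points
(Theorem \ref{image}). Dow and Juh\'asz \cite{DJ} have excluded such
images under PFA, so PFA gives a positive answer. For Tychonoff spaces
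this replaces their hypothesis ``weight at most $\gc$'' by
``pseudocharacter at most $\gc$.''

Section 3 turns the functions of Section 1 into counterexamples. The
main one is Example \ref{main}.

Our starting point is Gorelic's idea \cite{G} of reading the absence
of long free sequences as a covering property, which may then stand in
for the Lindel\"of property. He made this substitution in
Shapirovskii's argument on $\pi$-bases. We make it in Arhangel'skii's
argument. It leaves a single obstruction, a family of $\gc$ functions
separating more than $\gc$ points, and this is what led us to a tree
with $\gc$ nodes and $2^{\gc}$ branches.

The use of a tree is indebted to Fedorchuk's inverse limits and to
Koszmider's $T$-algebras (see \cite{K}). Forcing a first-countable
topology with finite conditions, and amalgamating isomorphic
conditions, are familiar techniques; see for instance \cite{JSS94}.
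First-countable $\omega_1$-Lindel\"of Tychonoff spaces which are not
Lindel\"of were already known to exist consistently (see \cite{JKS}),
but those examples have at most $\gc$ points.

Cardinal functions are infinite by convention. We write $L$, $w$,
$\chi$ and $\psi$ for the Lindel\"of number, weight, character and
pseudocharacter, and $C(X)$ for the set of continuous real functions
on $X$. For sequences, $u\subseteq x$ means that $u$ is an initial
segment of $x$, and $u\cat j$ is $u$ followed by the term $j$. In
forcing, $q\leq p$ means that $q$ is the stronger condition.

\section{Depth functions on a tree}

In this section $\kappa$ is a regular uncountable cardinal with
$2^{<\kappa}=\kappa$, and $N=\omega\setminus\{0\}$.

\begin{definition}\label{tree}
Let $T=N^{<\kappa}$, and put
$$W=\{u\cat j: u\in T,\ j\in\omega\},\quad
K=\{u\cat 0:u\in T\},\quad X=K\cup N^\kappa .$$
No member of $X$ is a proper initial segment of another. For distinct
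$x,y\in X$, let $\Delta(x,y)$ be the first place at which they differ,
and let $$v(x,y)=x\restriction(\Delta(x,y)+1)\in W.$$
We say that $v=u\cat j\in W$ {\bf leaves} $s\in K$, and write
$v\dashv s$, if $u\subseteq s$ and $v\not\subseteq s$.
\end{definition}

All these sets are computed in the ground model, and they keep this
meaning in the extension. We have $|W|=|K|=\kappa$ and $|X|=2^\kappa$.
Two observations are immediate from the definition.
\begin{itemize}
\item[(T1)] For $v\in W$, $s\in K$ and $x\in X$, we have
$v\dashv s$ and $v\subseteq x$ if and only if $x\neq s$ and $v=v(x,s)$.
\item[(T2)] If $x,s,t\in X$ are distinct, then
$$v(x,s)=v(t,s),\quad v(x,t)=v(s,t)\quad\text{or}\quad v(x,s)=v(x,t),$$
according as $\Delta(x,t)$ is greater than, less than or equal to
$\Delta(x,s)$.
\end{itemize}

\begin{definition}
A {\bf depth function} is a function
$$e:\{(v,s)\in W\times K: v\dashv s\}\longrightarrow\omega .$$
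Given $e$ and $s\in K$, define $f_s:X\longrightarrow\omega+1$ by
$f_s(s)=\omega$ and $f_s(x)=e(v(x,s),s)$ for $x\neq s$. For
$n\in\omega$ let $$B_n(s)=\{x\in X:f_s(x)\geq n\}.$$
We call $e$ {\bf coherent} if for all distinct $s,t\in K$ there is
$m\in\omega$ such that $f_s$ is constant on $B_m(t)$.
\end{definition}

We shall approximate $e$ by finite pieces, together with finitely many
promises of the form ``$f_s$ has the value $k$ throughout $B_m(t)$.''

\begin{definition}\label{poset}
A {\bf rule} on $S\subseteq K$ is a quadruple $(t,m,s,k)$ with
$s,t\in S$ distinct and $m,k\in\omega$. A function
$\rho:S\longrightarrow\omega$ {\bf obeys} this rule if $\rho(t)<m$ or
$\rho(s)=k$.

Let $\PP$ consist of all $p=(S_p,D_p,e_p,R_p)$, where
$S_p\subseteq K$ and $D_p\subseteq W$ are finite,
$e_p:\{(v,s)\in D_p\times S_p:v\dashv s\}\longrightarrow\omega$, and
$R_p$ is a finite set of rules on $S_p$, subject to two requirements.
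\begin{enumerate}
\item For each $v\in D_p$ there is $\rho:S_p\longrightarrow\omega$
which obeys all rules in $R_p$ and satisfies $\rho(s)=e_p(v,s)$
whenever $s\in S_p$ and $v\dashv s$. We call $\rho$ a {\bf witness}
for $v$ in $p$.
\item If $(t,m,s,k)\in R_p$, then $v(t,s),v(s,t)\in D_p$ and
$$e_p(v(t,s),s)=k,\qquad e_p(v(s,t),t)<m.$$
\end{enumerate}
Put $q\leq p$ if each of the four coordinates of $q$ includes that
of $p$.
\end{definition}

Note that the witnesses are not part of the condition. A
{\bf solution} of $p$ is any function from $S_p$ to $\omega$ obeying
all rules in $R_p$. We write $f^p_s(x)=e_p(v(x,s),s)$ whenever the
right side is defined, and we say that $p$ {\bf locates} $x\in X$ if
$f^p_s(x)$ is defined for all $s\in S_p\setminus\{x\}$.

\begin{lemma}\label{point}
Suppose that $p$ locates $x$ and that $\rho:S_p\longrightarrow\omega$
satisfies $\rho(s)=f^p_s(x)$ for all $s\in S_p\setminus\{x\}$. Then
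$\rho$ is a solution of $p$. (If $x\in S_p$, the value $\rho(x)$ is
arbitrary.)
\end{lemma}

\begin{proof}
Let $(t,m,s,k)\in R_p$. By requirement (2), $\rho(s)=k$ if $x=t$, and
$\rho(t)<m$ if $x=s$. Otherwise (T2) applies. If $v(x,s)=v(t,s)$, then
$\rho(s)=k$. If $v(x,t)=v(s,t)$, then $\rho(t)<m$. If $v(x,s)=v(x,t)$,
then $\rho$ agrees at $s$ and at $t$ with a witness for this node, and
the witness obeys the rule.
\end{proof}

\begin{lemma}\label{dense}
Let $p\in\PP$.
\begin{itemize}
\item[(a)] If $v\in W\setminus D_p$ and $\rho$ is a solution of $p$,
then there is $q\leq p$ with $S_q=S_p$ and $D_q=D_p\cup\{v\}$ in which
$\rho$ is a witness for $v$.
\item[(b)] For all $s\in K$, $v\in W$ and $x\in X$ there is $q\leq p$
such that $s\in S_q$, $v\in D_q$ and $q$ locates $x$.
\item[(c)] For all distinct $s,t\in K$ there is $q\leq p$ such that
$R_q$ contains a rule of the form $(t,m,s,k)$.
\end{itemize}
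\end{lemma}

\begin{proof}
(a) Keep the rules, and put $e_q(v,s)=\rho(s)$ for $s\in S_p$ with
$v\dashv s$.

(b) To add a new $s$, choose a witness for each member of $D_p$ and
extend it by the value $0$ at $s$; give $e_q$ the value $0$ on all new
pairs. By (2), every rule has $m\geq1$, so the zero function is always
a solution. Hence (a) lets us add any finitely many members of $W$.

(c) By (b), we may assume that $s,t\in S_p$ and
$v(s,t),v(t,s)\in D_p$. Choose a witness for each member of $D_p$, let
$m$ exceed the values of all these witnesses at $t$, and add the rule
$(t,m,s,f^p_s(t))$.
\end{proof}

\begin{definition}
Conditions $p$ and $p'$ are {\bf twins} if there are bijections
$\pi:S_{p'}\longrightarrow S_p$ and $\tau:D_{p'}\longrightarrow D_p$,
equal to the identity on $S_p\cap S_{p'}$ and on $D_p\cap D_{p'}$
respectively, such that
\begin{itemize}
\item $v\dashv s$ if and only if $\tau(v)\dashv\pi(s)$, and in that
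case $e_{p'}(v,s)=e_p(\tau(v),\pi(s))$;
\item $(t,m,s,k)\in R_{p'}$ if and only if
$(\pi(t),m,\pi(s),k)\in R_p$.
\end{itemize}
\end{definition}

\begin{lemma}\label{amalgam}
Let $p$ and $p'$ be twins, and let $q\leq p$ satisfy
$$S_q\cap S_{p'}=S_p\cap S_{p'},\qquad D_q\cap D_{p'}=D_p\cap D_{p'}.$$
\begin{itemize}
\item[(a)] The conditions $q$ and $p'$ are compatible.
\item[(b)] Suppose also that $t\in S_q\setminus S_{p'}$ is located by
$q$, that $x\in X\setminus S_q$ is located by $p'$, that
$v(x,t)\notin D_q$, and that
$$f^q_s(t)=f^{p'}_s(x)\quad\text{for all } s\in S_q\cap S_{p'}.$$
Then for every $n\in\omega$ there is $r\leq q,p'$ with $f^r_t(x)=n$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Let $S=S_q\cup S_{p'}$, $D=D_q\cup D_{p'}$ and $R=R_q\cup R_{p'}$.
By the hypothesis on $q$, we can extend $\pi$ and $\tau$ by the
identity to maps $\pi:S\longrightarrow S_q$ and
$\tau:D\longrightarrow D_q$. Choose a witness $\rho_v$ in $q$ for each
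$v\in D_q$, and put
$$\sigma_v=\rho_{\tau(v)}\circ\pi\qquad(v\in D).$$
The map $\pi$ carries each rule of $R$ to a rule of $R_q$, so each
$\sigma_v$ obeys all rules in $R$.

2) Put $e(v,s)=\sigma_v(s)$ for $(v,s)\in D\times S$ with $v\dashv s$.
Clearly $e$ extends $e_q$. It also extends $e_{p'}$: if $v\in D_{p'}$,
$s\in S_{p'}$ and $v\dashv s$, then $\tau(v)\dashv\pi(s)$, and so
$$\sigma_v(s)=e_q(\tau(v),\pi(s))=e_p(\tau(v),\pi(s))=e_{p'}(v,s).$$
Thus $(S,D,e,R)$ satisfies (1) of Definition \ref{poset}, and it
inherits (2) from $q$ and $p'$. This proves (a).

3) For (b), let $v^*=v(x,t)$. By Lemma \ref{point}, there is a solution
$\rho$ of $q$ with $\rho(t)=n$ and $\rho(s)=f^q_s(t)$ for $s\neq t$,
and there is a solution $\rho'$ of $p'$ with $\rho'(s)=f^{p'}_s(x)$ for
$s\neq x$. They agree on $S_q\cap S_{p'}$, which contains neither $t$
nor $x$. So $\rho\cup\rho'$ is a function on $S$ obeying all rules
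in $R$.

4) Repeat 2) with $D\cup\{v^*\}$ in place of $D$ and with
$\sigma_{v^*}=\rho\cup\rho'$, keeping the other $\sigma_v$. The new $e$
still extends $e_q$, since $v^*\notin D_q$. If $v^*\in D_{p'}$,
$s\in S_{p'}$ and $v^*\dashv s$, then $s\neq x$ and $v^*=v(x,s)$ by
(T1), whence $\rho'(s)=e_{p'}(v^*,s)$. So $e$ still extends $e_{p'}$.
The resulting condition $r$ has $f^r_t(x)=\rho(t)=n$.
\end{proof}

\begin{theorem}\label{force}
The poset $\PP$ is ccc and has size $\kappa$. It forces that
$\gc=\kappa$ and that there is a coherent depth function with the
following two properties.
\begin{itemize}
\item[(a)] If $\lambda$ is regular, $\omega<\lambda<\kappa$, and
$\langle x_\xi:\xi<\lambda\rangle$ is a one-to-one sequence in $X$,
then there is $t\in K$ such that every $B_n(t)$ contains $x_\xi$ for
$\lambda$ many $\xi$.
\item[(b)] If $\langle x_\xi:\xi<\omega_1\rangle$ is a one-to-one
sequence in $X$, then there are $t\in K$ and $\eta<\omega_1$ such that
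every $B_n(t)$ meets both $\{x_\xi:\xi<\eta\}$ and
$\{x_\xi:\xi\geq\eta\}$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Clearly $|\PP|=\kappa$. Let $\lambda$ be regular and uncountable.
Any $\lambda$-sequence of conditions has a subsequence of length
$\lambda$ along which the sets $S_p$, and also the sets $D_p$, form a
$\Delta$-system. Enumerate each of these sets, listing the root first
and in a fixed order. Relative to the enumerations there are only
countably many possibilities for $\dashv$, $e_p$ and $R_p$. So
$\lambda$ many terms of the sequence are pairwise twins. By Lemma
\ref{amalgam}(a) with $q=p$, twins are compatible. Hence $\PP$ is ccc.

2) Let $G$ be generic and let $e=\bigcup_{p\in G}e_p$. By Lemma
\ref{dense}(b), $e$ is a depth function. Given distinct $s,t\in K$,
Lemma \ref{dense}(c) provides $p\in G$ with a rule $(t,m,s,k)\in R_p$.
Then $f_s(t)=k$ and $s\notin B_m(t)$. Any $x\in B_m(t)\setminus\{t\}$
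is located by some $q\leq p$ in $G$, and Lemma \ref{point} gives
$f_s(x)=k$. So $e$ is coherent.

3) Since $\kappa^\omega=\kappa$, counting names gives
$\gc\leq\kappa$. For each of the $\kappa$ many $s\in K$ with $s(0)=1$,
consider the real
$\langle e(\langle j\rangle,s):2\leq j<\omega\rangle$. Let $s\neq t$ be
two such points, and let $p$ be a condition which has $s,t\in S_p$ and
locates $t$. By Lemma \ref{point}, $p$ has a solution taking different
values at $s$ and $t$. By Lemma \ref{dense}(a), we can make it a
witness for some $\langle j\rangle\notin D_p$ with $j\geq2$. By
density these reals are all distinct, so $\gc=\kappa$.

4) We prove (a) and (b) together, working in the ground model. Let
$\lambda$ be as in (a), or let $\lambda=\omega_1$. Suppose that $p$
forces $\langle\dot x_\xi:\xi<\lambda\rangle$ to be a one-to-one
sequence in $X$. It suffices to find an extension of $p$ forcing the
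relevant conclusion.

For each $\xi$ choose $x_\xi\in X$ and $p_\xi\leq p$ such that $p_\xi$
forces $\dot x_\xi=x_\xi$ and locates $x_\xi$. By 1), there is
$I\in[\lambda]^\lambda$ such that the $p_\xi$, $\xi\in I$, are pairwise
twins, and the sets $S_{p_\xi}$ and $D_{p_\xi}$ form $\Delta$-systems
with roots $S^*$ and $D^*$. Twins being compatible, the points $x_\xi$,
$\xi\in I$, are distinct. After shrinking $I$, we may assume that none
of them is in $S^*$, and that for a single function
$\rho^*:S^*\longrightarrow\omega$ we have
$$f^{p_\xi}_s(x_\xi)=\rho^*(s)\qquad(\xi\in I,\ s\in S^*).$$
Fix $\zeta\in I$.

5) Suppose that $t\in K\setminus S^*$, $p^*\leq p_\zeta$ and
$J\subseteq I$ satisfy the following:
\begin{itemize}
\item[(i)] $f^{p^*}_s(t)$ is defined and equals $\rho^*(s)$ for every
$s\in S^*$;
\item[(ii)] for every finite $D\subseteq W$, infinitely many $\xi\in J$
have $x_\xi\neq t$ and $v(x_\xi,t)\notin D$.
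\end{itemize}
We claim that $p^*$ forces every $B_n(t)$ to contain $\dot x_\xi$ for
some $\xi\in J$.

Indeed, let $n\in\omega$ and $q\leq p^*$. We may assume that
$t\in S_q$ and that $q$ locates $t$. All but finitely many $\xi\in I$
satisfy
$$\xi\neq\zeta,\quad x_\xi\notin S_q,\quad
S_q\cap S_{p_\xi}=S^*,\quad D_q\cap D_{p_\xi}=D^*.$$
By (ii), some such $\xi$ lies in $J$ and has $v(x_\xi,t)\notin D_q$.
By (i), Lemma \ref{amalgam}(b) applies to the twins $p_\zeta$ and
$p_\xi$ with $x=x_\xi$. It gives $r\leq q,p_\xi$ which forces
$f_t(\dot x_\xi)=n$.

6) Fix a uniform ultrafilter on $I$; ``almost all'' will refer to it.
Call $v\in W$ {\it heavy} if $v\subseteq x_\xi$ for almost all $\xi$.
Any two heavy nodes are comparable, and none belongs to $K$, because
the $x_\xi$ are distinct. So their union $u$ belongs to
$T\cup N^\kappa$, and the heavy nodes are exactly the initial segments
of $u$ of successor length. If $\lambda<\kappa$, then the ordinals
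$\Delta(x_\xi,x_{\xi'})$, for distinct $\xi,\xi'\in I$, are bounded
below $\kappa$, and therefore $u\in T$.

7) Let $s\in S^*$ with $u\not\subseteq s$. Since $u$ has no zero term,
$s\not\subseteq u$ as well, so some initial segment $v_s$ of $u$ leaves
$s$. It is heavy. By (T1), for almost all $\xi$ we have
$v_s=v(x_\xi,s)\in D_{p_\xi}$ and $e_{p_\xi}(v_s,s)=\rho^*(s)$. Hence
$v_s\in D^*$ and, by the definition of twins,
$e_{p_\zeta}(v_s,s)=\rho^*(s)$. Consequently
$$f^{p_\zeta}_s(t)=\rho^*(s)\quad\text{whenever }v_s\subseteq t\in K.$$

8) Assume that $u\in T$. Choose $j\in N$ such that $u\cat j$ is neither
a member of $D_{p_\zeta}$ nor an initial segment of a member of $S^*$.
Let $t=u\cat j\cat0$, so that $t\in K\setminus S^*$. By Lemma
\ref{point}, applied to $x_\zeta$, the condition $p_\zeta$ has a
solution extending $\rho^*$. Let $p^*\leq p_\zeta$ be obtained by
adding $u\cat j$ with this solution as a witness.

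We check (i). If $s\in S^*$ and $u\subseteq s$, then $v(t,s)=u\cat j$,
so $f^{p^*}_s(t)=\rho^*(s)$. For the other $s\in S^*$ use 7).

No $v\in W$ equals $v(x_\xi,t)$ for almost all $\xi$. For such a $v$
would be heavy, so that $v\subseteq u\subseteq t$, whereas
$v(x_\xi,t)\not\subseteq t$. Therefore (ii) holds for
$J=I\setminus\eta$, for every $\eta<\lambda$. By 5), $p^*$ forces every
$B_n(t)$ to contain $\dot x_\xi$ for unboundedly many $\xi<\lambda$.

This proves (a). When $\lambda=\omega_1$, it also gives the conclusion
of (b): in the extension, choose one term of the sequence in each
$B_n(t)$, and take $\eta$ above their indices.

9) There remains the case $u\in N^\kappa$, in which
$\lambda=\kappa=\omega_1$. For each $\alpha<\omega_1$, almost all $\xi$
have $x_\xi\neq u$ and $\Delta(x_\xi,u)>\alpha$. So there is a strictly
increasing sequence $\langle\xi_i:i<\omega+\omega\rangle$ in $I$ such
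that the ordinals $\Delta(x_{\xi_i},u)$ are defined and strictly
increasing. Let $\delta<\omega_1$ exceed all of them, and also the
lengths of all members of $S^*$. Put $t=(u\restriction\delta)\cat0$.

Then $t\in K\setminus S^*$, and (i) holds for $p^*=p_\zeta$ by 7). The
nodes $v(x_{\xi_i},t)=v(x_{\xi_i},u)$ are distinct. So (ii) holds for
$J=\{\xi_i:i<\omega\}$ and also for
$J=\{\xi_i:\omega\leq i<\omega+\omega\}$. By 5), $p_\zeta$ forces the
conclusion of (b) with $\eta=\xi_\omega$.
\end{proof}

\section{Free sequences and cardinality in Tychonoff spaces}

In this section $X$ is an arbitrary space and $\mu$ is an infinite
cardinal.

Recall that a sequence $\langle x_\xi:\xi<\lambda\rangle$ in $X$ is
{\bf free} if, for every $\eta<\lambda$, the sets $\{x_\xi:\xi<\eta\}$
and $\{x_\xi:\xi\geq\eta\}$ have disjoint closures. The supremum of the
cardinalities of free sequences in $X$ is denoted by $\F(X)$. A point
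is a {\bf complete accumulation point} of $A$ if each of its
neighbourhoods contains $|A|$ points of $A$. The space $X$ is
{\bf $\omega_1$-Lindel\"of} if every subset of size $\omega_1$ has such
a point; equivalently, every open cover of size $\omega_1$ has a
countable subcover. In \cite{G} this is called
$(\omega,\omega_1]$-compactness.

A first-countable $\omega_1$-Lindel\"of space has $\F(X)=\omega$.
Indeed, a complete accumulation point of a one-to-one
$\omega_1$-sequence lies in the closure of every final segment and, by
first countability, in the closure of a proper initial segment.

We need one direction of Gorelic's characterization of $\F(X)$
\cite[Lemma 2.4]{G}.

\begin{lemma}[Gorelic]\label{cover}
Let $\F(X)\leq\mu$ and $Y\subseteq X$, and let $\U$ be a family of open
subsets of $X$. If the closure of each $A\in[Y]^{\leq\mu}$ lies inside
a single member of $\U$, then some $\V\in[\U]^{\leq\mu}$ covers $Y$.
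\end{lemma}

The next fact is proved in \cite{JSS}. It follows quickly from the
lemma.

\begin{fact}\label{lind}
Let $\F(X)\leq\mu$. If $X$ is regular, or first-countable and
Hausdorff, then $L(X)\leq2^\mu$.
\end{fact}

\begin{proof}
For $A\in[X]^{\leq\mu}$, the subspace $\overline A$ has weight at most
$2^\mu$ in the first case, and size at most $2^\mu$ in the second.
Given an open cover, apply Lemma \ref{cover} to $Y=X$ and the family of
all unions of at most $2^\mu$ members of the cover.
\end{proof}

Under CH, then, a first-countable $\omega_1$-Lindel\"of Hausdorff space
is Lindel\"of, and so has at most $\gc$ points by \cite{A}. This is the
known consistent positive answer to (I). For (II) we need the
following.

\begin{theorem}\label{image}
Let $X$ be a Tychonoff space with $\F(X)\leq\mu$ and
$\psi(X)\leq2^\mu$. If every Tychonoff continuous image of $X$ of
weight at most $2^\mu$ has cardinality at most $2^\mu$, then
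$|X|\leq2^\mu$.
\end{theorem}

\begin{proof}
Take a large regular $\theta$ and an elementary submodel $M$ of
$H(\theta)$ such that $|M|=2^\mu$, $[M]^{\leq\mu}\subseteq M$,
$2^\mu+1\subseteq M$, and $X$ and its topology belong to $M$. Every
member of $M$ of size at most $2^\mu$ is a subset of $M$. We suppose
that there is a point $p\in X\setminus M$, and derive a contradiction.

1) There is $A\in[X\cap M]^{\leq\mu}$ such that every
$f\in C(X)\cap M$ which vanishes on $A$ vanishes at $p$.

Suppose not, and let $\U$ be the family of open sets which belong to
$M$ and omit $p$. Given $A\in[X\cap M]^{\leq\mu}$, take
$f\in C(X)\cap M$ vanishing on $A$ but not at $p$, and a rational
$\varepsilon$ with $0<\varepsilon<|f(p)|$. Then
$\overline A\subseteq\{x:|f(x)|<\varepsilon\}\in\U$. By Lemma
\ref{cover}, some $\V\in[\U]^{\leq\mu}$ covers $X\cap M$. But
$\V\in M$, so $\V$ covers $X$ by elementarity, although
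$p\notin\bigcup\V$.

2) Fix such an $A$. It belongs to $M$, and there are at most $2^\mu$
real functions on it. So $M$ contains a family $\G\subseteq C(X)$ of
size at most $2^\mu$ and a map $f\mapsto f'$ from $C(X)$ to $\G$ with
$f'\restriction A=f\restriction A$. Applying 1) to $f-f'$, we get
$f(p)=f'(p)$ for all $f\in C(X)\cap M$.

3) Let $\varphi:X\longrightarrow\RR^{\G}$ be the diagonal map. Its
range belongs to $M$ and, by hypothesis, has size at most $2^\mu$. So
$\varphi(p)\in M$, and by elementarity there is $p'\in X\cap M$ with
$\varphi(p')=\varphi(p)$.

4) For $f\in C(X)$ define the closed set
$$Z_f=\{x\in X:f(x)=f'(p')\}.$$
The map $f\mapsto Z_f$ belongs to $M$. By 2) and 3), $p\in Z_f$ for
every $f\in C(X)\cap M$.

5) The set $Z=\bigcap\{Z_f:f\in C(X)\}$ is not empty. Otherwise, by
Fact \ref{lind}, there is $E\subseteq C(X)$ with $|E|\leq2^\mu$ and
$\bigcap_{f\in E}Z_f=\emptyset$. We may take $E\in M$. Then
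$E\subseteq M$, contrary to 4).

6) Since $Z\in M$, we can pick $z\in Z\cap M$. As $X$ is Tychonoff and
$\psi(X)\leq2^\mu$, there is a family of at most $2^\mu$ continuous
functions which separates $z$ from every other point. Such a family
exists in $M$, and is then a subset of $M$. So $f(z)\neq f(p)$ for some
$f\in C(X)\cap M$. This is impossible, because $z$ and $p$ both lie in
$Z_f$.
\end{proof}

The main theorem of \cite{DJ} states that, under PFA, every regular
space $Z$ with $\F(Z)=\omega$ satisfies $|Z|\leq w(Z)^\omega$. A
continuous map does not raise $\F$, since choosing preimages of the
terms of a free sequence gives a free sequence. So Theorem \ref{image},
with $\mu=\omega$, yields the following.

\begin{corollary}
Under PFA, every Tychonoff space with $\F(X)=\omega$ and
$\psi(X)\leq\gc$ has cardinality at most $\gc$.
\end{corollary}

\begin{corollary}\label{pfa}
Under PFA, every first-countable Tychonoff space with no uncountable
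free sequences has cardinality at most $\gc$.
\end{corollary}

\section{Counterexamples of cardinality $2^{\gc}$}

Both examples below come from one construction. Let $\kappa$ and
$X=K\cup N^\kappa$ be as in Section 1, and pass to the extension by
$\PP$. Give $X$ the topology generated by the sets $B_n(s)$, for
$s\in K$ and $n\in\omega$, and the singletons $\{y\}$, for
$y\in X\setminus K$.

Let $t\in K$. For $s\in K\setminus\{t\}$ and $n\in\omega$, coherence
gives an $m$ such that $B_m(t)$ is either contained in $B_n(s)$ or
disjoint from it. Also, the sets $B_m(t)$ decrease to $\{t\}$. It
follows that they form a local base at $t$, that all the generating
sets are clopen, and that these sets separate points. Thus
\begin{itemize}
\item[($\star$)] $X$ is a first-countable zero-dimensional Hausdorff
space, and in particular a Tychonoff space.
\end{itemize}
Since $\PP$ is ccc and has size $\kappa$, it preserves cardinals,
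cofinalities and the value of $2^\kappa$. So $|X|=2^\kappa=2^{\gc}$.

\begin{example}\label{main}
Let $\kappa\geq\omega_2$ be regular with $2^{<\kappa}=\kappa$. In a ccc
extension in which $\gc=\kappa$, there is a first-countable
zero-dimensional Hausdorff space of cardinality $2^{\gc}$ in which
every set of uncountable regular size less than $\gc$ has a complete
accumulation point. In particular, the space is $\omega_1$-Lindel\"of.
\end{example}

This is ($\star$) together with Theorem \ref{force}(a). One may start,
for instance, from GCH and $\kappa=\omega_2$. The example answers both
(I) and (II) in the negative, and shows that Buzyakova's bound
$2^{\gc}$ cannot be lowered in ZFC.

It also marks the limit of the theorem of \cite{AB}. By Fact
\ref{lind}, $L(X)\leq\gc$, so sets of regular size greater than $\gc$
have complete accumulation points too. Hence that theorem can fail if
the single cardinal $\gc$ is exempted from its hypothesis.

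\begin{example}\label{gch}
It is consistent with GCH that there is a first-countable
zero-dimensional Hausdorff space of cardinality $2^{\gc}$ with no
uncountable free sequences.
\end{example}

Start from GCH and take $\kappa=\omega_1$. A ccc poset of size
$\omega_1$ preserves GCH. By Theorem \ref{force}(b), no
$\omega_1$-sequence in $X$ is free. So CH, which gives a positive
answer to (I), does not give one to (II).

Both spaces have $\F(X)=\chi(X)=\omega$, and their
$G_\delta$-modifications $X_\delta$ are discrete. They therefore show
that equality can hold in two inequalities of \cite{JSS}, namely
$|X|\leq2^{2^{\F(X)\chi(X)}}$ for Hausdorff spaces and
$\F(X_\delta)\leq2^{2^{\F(X)}}$ for regular spaces.

Combining the examples with Corollary \ref{pfa} and the remark after
Fact \ref{lind}, we obtain the result announced in the Introduction.

\begin{corollary}
If ZFC is consistent, then it does not decide {\rm(I)}, whether the
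question is asked for Tychonoff, regular or Hausdorff spaces. If
ZFC $+$ PFA is consistent, then ZFC does not decide {\rm(II)}.
\end{corollary}

We do not know whether a space as in Example \ref{main} can also be
countably compact, nor whether Corollary \ref{pfa} holds for regular or
Hausdorff spaces.

\end{document}
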